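\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Triangulations of Projective Modules via Connecting Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hovey and Lockridge's classification of the graded commutative rings whose projective modules form a triangulated category under module suspension, and of its ungraded analogue. A length count reduces the problem to local rings of length two. For these rings one invariant, a composite of three connecting maps, gives both the remaining necessary conditions and the triangulation itself. The same argument classifies the rings that occur for an arbitrary shift.
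\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Freyd's generating hypothesis (\cite[\S 9]{freyd}) predicts that stable homotopy groups detect maps between finite spectra. In asking when a triangulated category can have the corresponding property for all of its maps, Hovey and Lockridge were led to a question in ring theory: when can the projective modules over a ring be made into a triangulated category? They answered it for commutative rings in \cite{hl}. Our purpose is to give a simpler proof of their classification. The whole proof is in section 2. Section 3 records what the same argument gives for other suspension functors.

We begin with conventions. Throughout, $R$ is a graded commutative ring and $\Pc$ is the category of all projective graded right $R$-modules. Elements and ideals are homogeneous, and maps have degree zero unless another degree is given. Length is measured with graded submodules. The ring $R$ is \emph{local} if its nonunits generate a proper ideal, and is a \emph{graded field} if that ideal is zero. The suspension is $\Sigma=(-)[n]$, where $M[n]_j=M_{j-n}$. As in \cite{hl}, $R$ is a \emph{$\Delta^n$-ring} if $\Pc$ has a triangulation with this suspension. In the \emph{ungraded setting}, $n=0$ and all rings and modules are concentrated in degree zero; every construction in section 2 stays within such modules.

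A \emph{triangle} $\xi=(f,g,h)$ is a diagram
\[ A\xrightarrow{\;f\;}B\xrightarrow{\;g\;}C\xrightarrow{\;h\;}\Sigma A \]
with $gf$, $hg$ and $(\Sigma f)h$ all zero. Its \emph{rotation} is $\rho\xi=(-g,-h,-\Sigma f)$. We use Neeman's axioms for a class of \emph{exact} triangles (\cite[1.1.2, 1.3.13]{neeman}), which are equivalent to Verdier's (\cite[1.4.6]{neeman}, \cite[1.8]{axioms}).
\begin{itemize}
\item[(TR0)] The class is closed under isomorphism and contains each triangle $A\xrightarrow{1}A\to0\to\Sigma A$.
\item[(TR1)] Every map is the first map of an exact triangle.
\item[(TR2)] $\xi$ is exact if and only if $\rho\xi$ is exact.
\item[(TR3)] If $\xi$ and $\xi'$ are exact and $bf=f'a$, then there is a morphism of triangles $(a,b,c)\colon\xi\to\xi'$.
\item[(TR4)] In (TR3), $c$ can be chosen so that the \emph{mapping cone}
\end{itemize}
\[
B\oplus A'\xrightarrow{\left(\begin{smallmatrix}-g&0\\ b&f'\end{smallmatrix}\right)}
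C\oplus B'\xrightarrow{\left(\begin{smallmatrix}-h&0\\ c&g'\end{smallmatrix}\right)}
\Sigma A\oplus C'\xrightarrow{\left(\begin{smallmatrix}-\Sigma f&0\\ \Sigma a&h'\end{smallmatrix}\right)}
\Sigma B\oplus\Sigma A'
\]
\begin{itemize}
\item[] is exact.
\end{itemize}

The main theorem of \cite{hl} is

\begin{thm}\label{graded}
A graded commutative ring is a $\Delta^1$-ring if and only if it is a finite product of rings, each of which is a graded field or an exterior algebra $k[x]/(x^2)$ over a graded field $k$ with a unit of degree $3|x|+1$.
\end{thm}

Its ungraded companion is

\begin{thm}\label{ungraded}
The projective modules over an ungraded commutative ring have a triangulation with identity suspension if and only if the ring is a finite product of rings, each of which is a field, an algebra $k[x]/(x^2)$ over a field $k$ of characteristic $2$, or $T/(4)$ for a complete $2$-ring $T$.
\end{thm}

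\noindent Here a complete $2$-ring is a complete discrete valuation ring of characteristic zero with maximal ideal $(2)$.

The proof in \cite{hl} obtains the restrictions on $R$ from the theory of quasi-Frobenius rings and a calculation with annihilators. In the ungraded local case, Dimitrova replaced that calculation by a length count (\cite[3.1]{dimitrova}). We use a variant of her count and need no quasi-Frobenius theory.

The larger saving is in the existence of the triangulations. For exterior algebras, \cite{hl} uses the derived category of a noncommutative differential graded algebra. For $T/(4)$, it appeals to Muro, Schwede and Strickland \cite{mss}, whose verification of the axioms is adapted in \cite{dimitrova}. That verification splits off contractible triangles, treats the pairs of summands case by case, puts matrices in normal form, and constructs homotopies. We instead attach an automorphism $\omega$ to each acyclic triangle and call the triangle exact when $\omega$ has a prescribed value. One short argument then covers all the rings in both theorems.

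The invariant $\omega$ is a concrete form of the parameter by which Heller classified the structures satisfying (TR0)--(TR3) (\cite[\S16]{heller}), and our treatment of those axioms follows his idea. For $T/(4)$, our description of the exact triangles is stated in the remark following the proof of \cite[Theorem 1]{mss}. Its authors say there that they do not know how to base a proof on it. The step that makes this possible is the verification of (TR4) in Proposition \ref{exist}.

\section{Triangulations of projective modules}

We prove Theorems \ref{graded} and \ref{ungraded} together. Call a triangle in $\Pc$ \emph{acyclic} if $\im f=\ker g$, $\im g=\ker h$ and $\im h=\Sigma\ker f$. In any triangulated category, representable functors take exact triangles to long exact sequences. Applying the functors $\Hom(R[j],-)$, we see that every exact triangle in $\Pc$ is acyclic. An acyclic triangle with first map $f$ is the same thing as an extension
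\begin{equation}\label{ext}
0\longrightarrow\coker f\longrightarrow C\longrightarrow\Sigma\ker f\longrightarrow0
\end{equation}
with $C$ projective.

Our first task is to bound the size of $R$. The embedding in the next proof comes from \cite[2.1]{hl}, and the argument with ascending chains is the classical one of Bass \cite{bass}.

\begin{prop}\label{finite}
Every $\Delta^n$-ring $R$ has finite length.
\end{prop}

\begin{proof}
Write an arbitrary module $M$ as the cokernel of a map $f$ in $\Pc$, and complete $f$ to an exact triangle. Then $M$ embeds in the projective module $C$. Moreover, $\Sigma^{-1}C\to A\to B$ begins a projective resolution of $M$, and it remains exact under $\Hom(-,Q)$ for $Q\in\Pc$. Hence $\Ext^1(M,Q)=0$.

Let $I_1\subseteq I_2\subseteq\cdots$ be ideals with union $I$, and embed each $R/I_j$ in a projective module $Q_j$. The resulting map $I\to\bigoplus Q_j$ extends to $R$, since $\Ext^1(R/I,\bigoplus Q_j)=0$. The image of $1$ has only finitely many nonzero coordinates, so $I=I_j$ for large $j$. Thus ascending chains of ideals stabilize.

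For any ideal $I$, the module $R/I$ embeds in a free module, so $I$ is the annihilator of the coordinates of the image of $1$. Therefore $I=\ann\ann I$. It follows that $\ann$ turns a strictly descending chain into a strictly ascending one, so descending chains stabilize too.
\end{proof}

\begin{prop}\label{two}
Every $\Delta^n$-ring $R$ is a finite product of local $\Delta^n$-rings of length at most two.
\end{prop}

\begin{proof}
The ring $R_0$ is Artinian, since $(IR)_0=I$ for each of its ideals $I$. Its idempotents therefore split $R$ into finitely many factors $Re$ with $(Re)_0$ local. The nonunits of $Re$ generate an ideal that contains no unit of $(Re)_0$, so $Re$ is local. By \eqref{ext}, the cone of a map of projective $Re$-modules is again an $Re$-module. These modules thus form a triangulated subcategory of $\Pc$, and $Re$ is a $\Delta^n$-ring.

We may now assume that $R$ is local. Choose a map $f\colon A\to R$ whose image is the maximal ideal, with $A$ free of finite rank. Writing $\ell$ for length, \eqref{ext} gives
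\[ \ell(C)=1+\ell(\ker f)=\ell(A)-\ell(R)+2. \]
The module $C$ is finitely generated and projective, hence free. So $\ell(R)$ divides both $\ell(C)$ and $\ell(A)$, and therefore divides $2$.
\end{proof}

A local ring of length one is a graded field. For the next three propositions, let $R$ be local of length two, with maximal ideal $\m$ and residue field $k$. Fix a nonzero $x\in\m$ and put $i=|x|$. Then $\m=xR$ and $\m^2=0$. If $u$ is a unit of odd degree, then $u^2=-u^2$, so
\begin{equation}\label{odd}
\text{$2=0$ in $R$ whenever $R$ has a unit of odd degree.}
\end{equation}
If there is no such unit, any two odd elements have product zero. In either case $R$ is commutative in the ungraded sense.

Multiplication by $x$ is a differential on every module $M$. Its homology
\[ HM=\{z\in M: zx=0\}/Mx \]
is a graded $k$-module; we write $\mu_*$ for the map induced by a module map $\mu$. An extension $0\to N\to E\to M\to0$ gives a long exact sequence
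\[ \cdots\longrightarrow HN\longrightarrow HE\longrightarrow HM\xrightarrow{\;\partial\;}HN\longrightarrow\cdots. \]
The connecting map is $k$-linear of degree $i$, and is given by $\partial[z]=[ex]$, where $e\in E$ lifts $z$.

\begin{prop}\label{modules}
Let $M$ and $N$ be $R$-modules.
\begin{enumerate}
\item $M$ is projective if and only if $HM=0$. Hence the middle term of an extension is projective if and only if $\partial$ is bijective.
\item Every $k$-linear map $HM\to HN$ is induced by a map $M\to N$.
\item Taking connecting maps is a bijection from $\Ext^1(M,N)$ to the set of $k$-linear maps $HM\to HN$ of degree $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the kernel of $x$ on $M$. Choose a $k$-linear complement $V$ to $Mx$ in $K$, and elements $e_j\in M$ such that the $e_jx$ form a $k$-basis of $Mx$. Let $F$ be the free module on the $e_j$. The map $F\oplus V\to M$ is bijective on the kernels and on the images of $x$. So $M\cong F\oplus V$ and $HM\cong V$. Since $HR=0$, this proves (1). For (2), lift the given map $V\to HN$ to the kernel of $x$ on $N$, and extend it by zero on $F$.

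Both sides of (3) turn direct sums in $M$ into products and vanish for $M$ free, so we may take $M=k[j]$. The sequence $0\to xR\to R\to k\to0$ shows that an extension of $k[j]$ by $N$ is obtained by adjoining a generator $e$ with a relation $ex=z$. Here $z$ is any element of $N_{j+i}$ killed by $x$, and the extensions are classified by $[z]\in(HN)_{j+i}$. This class is $\partial[1]$.
\end{proof}

We can now define the invariant. A map $u$ with projective source $P$ gives an extension $0\to\ker u\to P\to\im u\to0$, and hence an isomorphism
\[ \partial_u\colon H(\im u)\longrightarrow H(\ker u) \]
of degree $i$. Note that $\partial_{-u}=-\partial_u$. For an acyclic triangle $\xi=(f,g,h)$, let $\omega_\xi$ be the composite
\[
H(\im g)\xrightarrow{\partial_g}H(\im f)\xrightarrow{\partial_f}H(\ker f)\cong H(\im h)\xrightarrow{\partial_h}H(\im g).
\]
The unnamed isomorphism is the shift by $n$, which we omit from formulas. Thus $\omega_\xi=\partial_h\partial_f\partial_g$ is a $k$-linear automorphism of $H(\im g)$ of degree $3i+n$. It is natural for morphisms of acyclic triangles. Rotation permutes the three factors and negates each of them, so $\omega_{\rho\xi}=-\partial_f\partial_g\partial_h$ and
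\begin{equation}\label{rot}
\partial_h\,\omega_{\rho\xi}=-\omega_\xi\,\partial_h .
\end{equation}

The remaining restrictions on $R$ come from $\omega$. To put them in the form stated in the theorems, we use two parts of Cohen's structure theory for an ungraded Artinian local ring $S$. If $S$ contains a field, then it has a subfield mapping isomorphically onto its residue field (\cite[28.3]{matsumura}). If the residue field has characteristic $2$, then there is a local homomorphism from a complete $2$-ring to $S$ that is an isomorphism on residue fields (\cite[29.1, 29.2]{matsumura}).

\begin{prop}\label{local}
If $R$ is a $\Delta^n$-ring, then it has a unit of degree $3i+n$. Moreover:
\begin{enumerate}
\item If $n=1$, then $R\cong k[x]/(x^2)$.
\item In the ungraded setting, $\chr k=2$, and $R$ is isomorphic to $k[x]/(x^2)$ or to $T/(4)$ for a complete $2$-ring $T$.
\end{enumerate}
\end{prop}

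\begin{proof}
Let $\xi=(f,g,h)$ be an exact triangle in which $f\colon R[i]\to R$ is multiplication by $x$. Then $H(\im g)\cong k$, and $\omega_\xi(1)$ lifts to a unit of degree $3i+n$.

(1) We claim that $R_0$ contains a field. If not, then $k$ has characteristic $p>0$ and $p\ne0$ in $R$. We may then take $x=p$, so $R$ has a unit of degree $1$. By \eqref{odd}, $2=0$ in $R$, a contradiction. Cohen's theorem now lifts $k_0$ to a subfield of $R_0$. If $k\neq k_0$, adjoining a unit of least positive degree and its inverse lifts all of $k$. So $R=k\oplus xk$.

(2) The triangle $\rho^3\xi=(-f,-g,-h)$ is exact and is isomorphic to $\xi'=(f,g,-h)$. By (TR3) there is a morphism $(1,1,c)\colon\xi\to\xi'$, and $c$ is the identity on $\im g$. Hence $\omega_\xi=\omega_{\xi'}=-\omega_\xi$, and $\chr k=2$. If $2=0$ in $R$, then $k$ lifts to $R$ and $R=k\oplus xk$. Otherwise $\m=2R$, so Cohen's map $T\to R$ is onto, with kernel $(4)$.
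\end{proof}

We turn to the converse. Suppose that $R$ has a unit $v$ of degree $3i+n$, and that $i$ is odd or $\chr k=2$. On any graded $k$-module, define
\[ \theta(z)=(-1)^{|z|}zv. \]
By \eqref{odd}, $\theta$ is a $k$-linear automorphism of degree $3i+n$. It commutes with $k$-linear maps of degree zero. Since $(-1)^i=-1$ in $k$, it anticommutes with those of degree $i$.

\begin{prop}\label{exist}
Under these hypotheses, the acyclic triangles $\xi$ with $\omega_\xi=\theta$ are the exact triangles of a triangulation of $\Pc$.
\end{prop}

\begin{proof}
Axiom (TR0) is clear, and (TR2) follows from \eqref{rot} because $\theta$ anticommutes with $\partial_h$.

(TR1). Given $f\colon A\to B$, let $q\colon B\to\coker f$ be the quotient map. The isomorphism
\[ \kappa_f=\partial_f\partial_q\colon H(\coker f)\longrightarrow H(\Sigma\ker f) \]
has degree $2i+n$ and is natural in $f$. An acyclic triangle with first map $f$ is exact precisely when the extension \eqref{ext} has connecting map $\theta\kappa_f^{-1}$. By Proposition \ref{modules} (3), there is an extension with this connecting map. Its middle term is projective by Proposition \ref{modules} (1).

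(TR3). The pair $(a,b)$ induces maps $\nu\colon\coker f\to\coker f'$ and $\mu\colon\Sigma\ker f\to\Sigma\ker f'$, and naturality gives $\nu_*\theta\kappa_f^{-1}=\theta\kappa_{f'}^{-1}\mu_*$. So the pushout along $\nu$ of the extension \eqref{ext} for $\xi$ has the same connecting map as the pullback along $\mu$ of the extension for $\xi'$. By Proposition \ref{modules} (3), the pushout and the pullback are equivalent. This yields a map $c\colon C\to C'$ inducing $\nu$ and $\mu$, which says that $cg=g'b$ and $h'c=(\Sigma a)h$.

(TR4). Start with any morphism $(a,b,c)\colon\xi\to\xi'$ of exact triangles, and let $\eta=(f'',g'',h'')$ be its mapping cone. We will measure the failure of $\eta$ to be exact and absorb it into $c$.

The inclusions and projections of summands form a termwise split short exact sequence of triangles $0\to\xi'\to\eta\to\rho\xi\to0$. Hence $\eta$ is acyclic, and the images of the middle maps form an exact sequence
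\[ 0\longrightarrow\im g'\xrightarrow{\;\iota\;}\im g''\xrightarrow{\;\pi\;}\im h\longrightarrow0. \]
Consider the degree zero automorphism $\tau=\theta^{-1}\omega_\eta$ of $H(\im g'')$. Since $\xi'$ and $\rho\xi$ are exact, naturality of $\omega$ gives $\tau\iota_*=\iota_*$ and $\pi_*\tau=\pi_*$. Thus $\tau-1$ vanishes on $\im\iota_*=\ker\pi_*$ and takes its values there. As $k$ is a graded field, $\tau-1=\iota_*\varepsilon\pi_*$ for some $k$-linear map $\varepsilon\colon H(\im h)\to H(\im g')$. By Proposition \ref{modules} (2), $\varepsilon$ is induced by a module map $\lambda\colon\im h\to\im g'$.

Replace $c$ by $\tilde c=c-\lambda h$. Since $hg=0$ and $h'\lambda=0$, the triple $(a,b,\tilde c)$ is still a morphism of triangles. Its mapping cone $\tilde\eta$ differs from $\eta$ only in the middle map, which is now
\[ \begin{pmatrix}-h&0\\ c-\lambda h&g'\end{pmatrix}=(1+\iota\lambda\pi)\,g''. \]
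Because $\pi\iota=0$, the map $1+\iota\lambda\pi$ is an automorphism of $\im g''$, and it induces $\tau$ on homology. So $\tilde\eta$ is acyclic, and the connecting map $\partial_{g''}$ has been replaced by $\partial_{g''}\tau^{-1}$. Therefore $\omega_{\tilde\eta}=\omega_\eta\tau^{-1}=\theta$, and $\tilde\eta$ is exact.
\end{proof}

The same proof shows that a graded field is a $\Delta^n$-ring for every $n$: set $H=0$, so that Proposition \ref{modules} holds trivially and every acyclic triangle is exact.

\begin{proof}[Proof of Theorems \ref{graded} and \ref{ungraded}]
Necessity follows from Propositions \ref{two} and \ref{local}. For sufficiency, the projective modules over a finite product of rings form the product of the corresponding categories, so we may consider one factor at a time. Fields have just been treated, and the other factors are local of length two. In Theorem \ref{graded}, either $i$ is odd or the given unit of degree $3i+1$ has odd degree, in which case $\chr k=2$ by \eqref{odd}. In Theorem \ref{ungraded}, $\chr k=2$ and we take $v=1$. Proposition \ref{exist} applies in both cases.
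\end{proof}

\begin{remark}
For $R=T/(4)$, the modules $H(\im f)$, $H(\im g)$ and $H(\im h)$ are the homology groups of the periodic complex $2\xi$, and our connecting maps are inverse to the Bockstein $\sigma$ of \cite{mss}. So $\omega_\xi=\theta$ is their condition $\sigma^3=1$.

Maps that factor as $\tau-1$ does appear in \cite{axioms} and are called lightning flashes in \cite{cf}. Over other rings such a factorization need not exist, and this is used in \cite{chen} to construct pretriangulated categories that fail the octahedral axiom. General criteria for that axiom are given in \cite{dm} and \cite{hele}; the latter also describes exact triangles by the class of the extension \eqref{ext}. The proof above uses none of these results.
\end{remark}

\section{Other suspensions}

The classification in \cite{hl} is completed only for $n=0$ and $n=1$. Our argument extends to every shift with little change.

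\begin{prop}
Let $n$ be any integer. A graded commutative ring is a $\Delta^n$-ring if and only if it is a finite product of graded fields and local rings of length two such that, in the notation of section 2,
\begin{enumerate}
\item there is a unit of degree $3i+n$, and
\item either $\chr k=2$, or no odd multiple of $i$ is the degree of a unit.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions \ref{two} and \ref{local}, it is enough to consider a local ring of length two with a unit $v$ of degree $3i+n$. Let $D\subseteq\ints$ be the group of degrees of units. If (2) holds, there is a function $\chi\colon\ints/D\to\{\pm1\}$ with $\chi(j+i)=-\chi(j)$ in $k$. Then $\theta(z)=\chi(|z|)zv$ has all the properties listed before Proposition \ref{exist}, and the proof of that proposition applies unchanged.

Conversely, suppose that $\Pc$ is triangulated and that $mi\in D$ for some odd $m$, which we may take positive. Let $\xi$ be the exact triangle in the proof of Proposition \ref{local}, so that $\omega_\xi$ is multiplication on $k$ by some $w\ne0$. Put $\xi'=\rho^m\xi$. By \eqref{rot}, $\omega_{\xi'}$ is multiplication by $-w$ on $H(\im g')\cong k[-mi]\cong k$. Proposition \ref{modules} (2) gives a map $\coker f\to\coker f'$ that is an isomorphism on $H$. By projectivity and (TR3), it lifts to a morphism $\xi\to\xi'$. Naturality of $\omega$ gives $w=-w$, so $\chr k=2$.
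\end{proof}

\end{document}
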